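\documentclass[pra,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Make slow ballistic - how to beat normal diffusion in interacting disordered matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wave packets in disordered nonlinear lattices spread subdiffusively. Scaling arguments and simulations show that ramping the interaction strength like $\tau^{\nu}$ accelerates them, but at best to normal diffusion. We show that the same amount of repulsive interaction achieves much more when it is delivered in pulses adapted to the sample. For the discrete nonlinear Schr\"odinger equation in any dimension and at any disorder strength, we prove that the second moment can be made to grow at least like $\tau^{\alpha}$ for all large times, with any $\alpha<\min(1+\nu,2)$. Superdiffusion is thus available for every $\nu>0$. For $\nu>1$ we reach ballistic growth, $\alpha=2$, which no protocol can exceed. The pulses carry a self-trapped fragment of the cloud through the disorder with summable losses.
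\end{abstract}

\maketitle

\subsection*{Introduction}

Ultracold atoms released into a disordered optical potential stop expanding because of Anderson localization \cite{Bi,Ro}. Interactions, which can be tuned near a Feshbach resonance, set the cloud in motion again, although slowly \cite{Lu}. The standard mean-field model is the discrete nonlinear Schr\"odinger equation (DNLS) on $\mathbb{Z}^d$,
\begin{equation}
i\dot\psi_p=(H\psi)_p+\beta(\tau)|\psi_p|^2\psi_p,\qquad
(H\psi)_p=\epsilon_p\psi_p-\sum_{q\sim p}\psi_q .
\label{dnls}
\end{equation}
Here $q\sim p$ denotes nearest neighbors, and the $\epsilon_p$ are independent and uniform in $[-W/2,W/2]$. The packet starts on the site $0$ with norm one. Its densities are $n_p=|\psi_p|^2$, and its second moment about the center of mass is $m_2=\frac12\sum_{p,q}|p-q|^2n_pn_q$.

For constant $\beta$, one-dimensional simulations give $m_2\sim\tau^{1/3}$ \cite{FKS}. Rigorous work has concentrated on the opposite question, the persistence of localization over long times \cite{WZ,MSWZ}.

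\subsection*{The problem}

Gligori\'c, Rayanov and Flach \cite{GRF} proposed to offset the dilution of the packet by a ramp $\beta\sim\tau^{\nu}$. Their scaling argument gives $m_2\sim\tau^{\alpha}$ with
\begin{equation}
\alpha=\frac{1+4\nu}{3}\quad(d=1),\qquad \alpha=\frac{1+4\nu}{5}\quad(d=2),
\label{old}
\end{equation}
up to $\alpha=1$. Their simulations of nonlinear kicked rotors support these laws, and a faster ramp produced only transient superdiffusion. In the DNLS they saw self-trapping begin at $\nu=0.4$, before normal diffusion was reached (see also \cite{VF}). Mallick and Flach later ramped a disordered quantum walk and again found no gain beyond normal diffusion \cite{MF}. To our knowledge, $\alpha=1$ is the best long-time exponent reported for ramping, and no proof of it has been published. Faster growth occurs in momentum space for a clean gas with kicked interactions \cite{DDC}, but there the interaction is not local in the spreading coordinate.

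The general speed limit lies far above this. For any $\beta(\tau)$, the moment $X=\sum_p p_1^2n_p$ obeys
\[
\dot X=2\sum_p(2p_1+1)\,\mathrm{Im}(\psi_{p+e_1}\bar\psi_p)\le4\sqrt X ,
\]
so that $m_2\le4d\tau^2$. A ramp spends an integrated interaction $\int_0^\tau\beta\sim\tau^{1+\nu}$. We ask how close to the speed limit one can get with that budget.

\subsection*{The solution}

We use self-trapping as a vehicle. One fragment of the cloud stays at the origin, while another is moved site by site with short pulses of the interaction.

\medskip\noindent
\textbf{Theorem.} \emph{Let $d\ge1$, $W>0$ and $\nu>0$. Let $0<\alpha\le2$ with $\alpha<1+\nu$. For almost every realization of the potential there is a piecewise constant $\beta(\tau)\ge0$ such that}
\begin{equation}
\int_0^\tau\beta(t)\,dt=o(\tau^{1+\nu})\qquad\mbox{\emph{and}}\qquad m_2(\tau)\ge c\,\tau^{\alpha}
\quad\mbox{\emph{for all large }}\tau .
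\label{new}
\end{equation}
\emph{The constant $c>0$ does not depend on the realization.}

\medskip
This exceeds the exponents (\ref{old}) for every $\nu>0$, and the dimension has dropped out. The budget that gives normal diffusion in \cite{GRF} now gives any $\alpha<3/2$ for $d=1$ and any $\alpha<2$ for $d=2$. For $\nu>1$ one may take the optimal value $\alpha=2$. The price is that the protocol is pulsed and depends on the sample.

The exponent has a simple origin. We will move a heavy site by one lattice spacing in bounded time, losing norm $\eta$ and spending integrated interaction $1/\eta$, up to logarithms. A journey of $Z$ sites requires $\eta\ll1/Z$. It then costs about $Z^2$, which is also the second moment it produces.

Several ingredients have precedents. Modulated interactions are known to make the effective hopping depend on density differences \cite{AKS,RDS}. Cuevas, Malomed and Kevrekidis used periodic modulation to move discrete solitons in a clean chain \cite{CMK}. The frequency filter below is the one used in input shaping \cite{SS}, and the estimate for resting fragments is a standard normal form argument for breathers \cite{Ba}. The new element is a bound on loss versus cost that holds in any bounded potential and in the presence of all radiation emitted earlier.

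In the proof we draw the pulses at random and show that they succeed forever with positive probability. Any successful outcome is the desired function $\beta$. Constants $c,C$ depend only on $d$ and $W$ unless stated otherwise. They do not depend on the two small parameters $\delta$ and $\eta$, which are chosen in this order.

\subsection*{Results for a single pulse}

A \emph{step} with area $B\ge0$ and length $h\le1$ consists of a pulse $\beta=B/\sigma$ of duration $\sigma=h^3/(1+B)$, followed by $\beta=0$ for a time $h$. During the pulse, the vector with components $e^{i\beta\int n_p\,dt}\psi_p$ moves in $\ell^2$ with speed at most $\|H\|$. The densities therefore change by $O(\sigma)$, and the accumulated phase is $Bn_p+O(B\sigma)$. The state after the step is
\begin{equation}
\psi'=e^{-ihH}\psi^B+O(h^3),\qquad \psi^B_p=e^{-iBn_p}\psi_p ,
\label{step}
\end{equation}
uniformly in $B$. In particular,
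\begin{equation}
n_p'=n_p+h\sum_{q\sim p}I_{pq}(B)+O(h^2),\qquad
I_{pq}(B)=2\,\mathrm{Im}\big(\psi_p\bar\psi_q\,e^{-iB(n_p-n_q)}\big),
\label{current}
\end{equation}
and $|n_p'-n_p|\le Ch\sqrt{n_p}+Ch^2$.

The currents are \emph{exponential sums} in $B$, that is, finite sums $\sum_jc_je^{i\omega_jB}$ with real frequencies $\omega_j$. For a list of nonzero frequencies, define the \emph{filter} as the law of $\sum_j\xi_j\pi/|\omega_j|$, where the $\xi_j\in\{0,1\}$ are independent fair coins. It averages every $e^{\pm i\omega_jB}$ to zero. If there are at most $Q$ frequencies, all of modulus at least $\gamma$, it is supported in $[0,\pi Q/\gamma]$. For $L\ge2\pi Q/\gamma$, the \emph{smoothed filter} is its convolution with the uniform law on $[0,L/2]$. This law lives on $[0,L]$, has density at most $2/L$, and removes the same frequencies.

Write $\|g\|=\max_{[0,L]}|g|$. Suppose that $g$ has at most $Q$ terms, and that the frequency $\omega_0$ of one of them is at distance at least $\gamma$ from all others. Averaging $ge^{-i\omega_0B}$ with the filter for the differences gives
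\begin{equation}
\|g\|\ge|c_0| .
\label{isolated}
\end{equation}

The first lemma lets us keep finitely many averages exactly while excluding all pulses that would land on a resonance.

\medskip\noindent
\textbf{Lemma 1.} \emph{For every $Q$ there is $c_Q>0$ with the following property. Let $\mu$ be a probability law on $[0,L]$ with density at most $4/L$. Let $f_i$ be real and $g_i$ complex exponential sums, at most $Q$ of each kind and each with at most $Q$ terms. Then there is a finitely supported law on $[0,L]$ which gives every $f_i$ the same mean as $\mu$ does, and on whose support $|g_i|\ge c_Q\|g_i\|$ for all $i$.}

\medskip\noindent
\emph{Proof.} The Tur\'an--Nazarov inequality \cite{Na} states that an exponential sum $g$ with $Q'$ terms satisfies $\|g\|\le(AL/|E|)^{Q'-1}\sup_E|g|$ for every $E\subset[0,L]$ of positive measure, with an absolute constant $A\ge1$. Hence, for $g\not\equiv0$ and $0<t<1$,
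\begin{equation}
\mu\{|g|\le t\|g\|\}\le4A\,t^{1/Q'} .
\label{small}
\end{equation}
Let $f$ be any real linear combination of the functions $f_i-\int f_i\,d\mu$. It has mean zero and at most $Q^2+1$ terms. By (\ref{small}), $\int|f|\,d\mu\ge2c'\|f\|$ with $c'>0$ depending only on $Q$. Half of this integral comes from the negative part of $f$, so $\mu\{f\le0\}\ge c'$.

Using (\ref{small}) again, choose $c_Q$ so that the compact set $G$ on which all $|g_i|\ge c_Q\|g_i\|$ has $\mu(G)>1-c'$. Then every $f$ as above is nonpositive somewhere on $G$. Thus no hyperplane strictly separates the vector of means from the compact convex hull of $\{(f_i(B))_i:B\in G\}$. The vector of means is therefore a finite convex combination of these points. $\square$

\subsection*{Results for a single move}

Almost all of the norm will sit on a set $S$ of at most $2d+2$ \emph{heavy} sites. They have nominal weights $w_s>0$ which sum to one and are linearly independent over $\mathbb{Q}$. Only finitely many lists of weights, fixed by $d$, will occur. The norm carried by a heavy site is $M_s=n_s$. The one exception is that during a transfer from $l\in S$ to a neighbor $m$ we put $M_l=n_l+n_m$. All remaining sites are \emph{light}. Throughout this section we assume
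\begin{equation}
M_s\ge w_s-\delta\qquad\mbox{for all }s\in S ,
\label{loaded}
\end{equation}
and we halt if this fails. Norm conservation then gives $|M_s-w_s|\le C\delta$, and the light sites carry total norm at most $C\delta$. Nothing else is assumed about them. Set
\[
\Lambda=\ln(1/\eta),\qquad \rho^2=\eta\Lambda^3 .
\]

A move consists of seeding and transfer. A pulse acts alike on sites of equal density, so the target must first be made different from its competitors. We call a move from $l\in S$ to a light neighbor $m$ \emph{admissible} if, for every light neighbor $a\ne m$ of $l$, some heavy site $s\ne l$ is adjacent to exactly one of $m$ and $a$.

\medskip\noindent
\textbf{Lemma 2 (seeding).} \emph{For an admissible move there are two random steps, with $h=\rho$ and $B\le C$, which always lead to}
\[
n_m\ge c\rho^2,\qquad |n_m-n_a|\ge c\rho^2
\]
\emph{for all light $a\ne m$ adjacent to $l$ or $m$. In both steps the currents on all bonds touching $S$ have conditional mean zero.}

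\medskip\noindent
\emph{Proof.} The frequencies of these currents are bounded away from zero. In each step we apply Lemma 1 with the currents as the $f_i$, and with their smoothed filter as $\mu$, taking $L$ a large constant.

By (\ref{step}), $\psi'=U\psi^B+O(\rho^3)$ with $U=1-i\rho H-\rho^2H^2/2$. The entries of $U$ are $1+O(\rho)$ on the diagonal, $i\rho+O(\rho^2)$ between neighbors, $O(\rho^2)$ at distance two, and zero beyond. In both steps we include $(U\psi^B)_m$ among the $g_i$. Its term $U_{ml}\psi_le^{-iBn_l}$ has an isolated frequency. So (\ref{isolated}) and Lemma 1 give $|\psi_m'|\ge c\rho$.

In the second step we also treat, for each $a$, the sum
\[
|(U\psi^B)_m|^2-|(U\psi^B)_a|^2=\sum_{p,q}\big(U_{mp}\bar U_{mq}-U_{ap}\bar U_{aq}\big)\psi_p\bar\psi_q\,e^{-iB(n_p-n_q)} .
\]
Each frequency $n_p-n_q$ lies within $C\delta$ of $w_p-w_q$, where $w=0$ on light sites.

If $a\sim l$, take the site $s$ provided by admissibility. The term $(p,q)=(l,s)$ has modulus at least $c\rho^2$. Its frequency is isolated because the weights are rationally independent. We include the whole sum among the $g_i$.

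If $a\sim m$, then $a$ is at distance two from $l$. The term $(l,m)$ has modulus at least $c\rho|\psi_m|\ge c\rho^2$, by the first step. The only nearby frequencies belong to terms $(l,q)$ with $q\ne m$ light, and these total $O(\sqrt\delta\,\rho^2)$. We drop them and include the remaining sum among the $g_i$.

In both cases $|n_m'-n_a'|\ge c\rho^2-C\sqrt\delta\,\rho^2-C\rho^3$, which proves the claim. $\square$

\medskip
For the transfer, let $\mathcal B$ be the set of bonds other than $(l,m)$ that touch $S\cup\{m\}$. Put
\[
J=\sqrt{n_ln_m},\qquad y=\frac{n_m}{n_l+n_m} .
\]

\noindent
\textbf{Lemma 3 (transfer).} \emph{Let $m$ be a light neighbor of $l\in S$. Assume that $J\ge c\rho$, and that $|n_m-n_a|\ge\eta$ for all light $a\ne m$ adjacent to $l$ or $m$. There is a random sequence of steps in which all currents on $\mathcal B$ have conditional mean zero, and which is aborted with probability at most $\eta$. Unless it is aborted or halted, it reaches $y\ge1-\rho^2$. In every case the steps performed satisfy}
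\begin{equation}
\sum h\le C,\qquad \sum h^2\le C\eta\Lambda,\qquad \sum B\le C\Lambda^3/\eta .
\label{move}
\end{equation}

\noindent
\emph{Proof. (i) Detunings.} Let $x=n_l-n_m$, and let $x_b$ be the density difference across a bond $b\in\mathcal B$. We call the quantities $x$, $x_b$ and $x_b\pm x$ the \emph{detunings}. Their number is bounded, and each is an integer combination of at most four densities. For a detuning $r$, let $\lambda$ be its coefficient of $n_m$ minus its coefficient of $n_l$.

Fix $0<\kappa<1$ such that every nonzero combination of the weights with coefficients in $\{0,\pm1,\pm2\}$ has modulus at least $2\kappa$. The value $\lambda=0$ occurs only for $r=x_b$ with $b$ touching neither $l$ nor $m$. Such a bond touches another heavy site, and so $|r|>\kappa$.

Let $n_e$ be the smaller of $n_l$ and $n_m$. Since $n_l+n_m\ge c$, we have $n_e\le CJ^2$. Suppose that $n_e$ is below a small constant. Then $r$ differs by less than $\kappa$ from the combination of weights obtained by setting $n_e$ and all light densities to zero. Inspection of the list shows that this combination vanishes only for $r=\pm(n_e-n_a)$, with $a$ light and adjacent to $l$ or $m$. In all other cases $|r|>\kappa$.

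This has two consequences. First, all detunings initially have modulus at least $\eta$. Second, at any stage of the transfer,
\begin{equation}
n_p\le C(J^2+|r|)\qquad\mbox{for every site $p$ occurring in }r .
\label{sites}
\end{equation}
Indeed, this is trivial if $J$ or $|r|$ is bounded below by a constant, and otherwise $r=\pm(n_e-n_a)$. We call $r$ \emph{near} if $|r|\le\kappa J^2$. A near detuning has $\lambda\ne0$.

\emph{(ii) One step.} Assume that $J\ge c\rho$ and $\gamma:=\min|r|\ge c\eta$, where the minimum is over all detunings. Take $h=\eta/J$. Then
\[
h/J\le C\Lambda^{-3},\qquad h^2\le C\eta\Lambda^{-3} .
\]
Let $\mu_0$ be the smoothed filter for $2x$ and all detunings, with $L=C/\gamma$. The current $I_{ml}$ has the form $2J\sin(\phi+Bx)$. Therefore $d\mu=(1+I_{ml}/2J)\,d\mu_0$ is a probability law with density at most $4/L$, and
\begin{equation}
h\int I_{ml}\,d\mu=\eta,\qquad \int I_b\,d\mu=0\quad(b\in\mathcal B).
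\label{means}
\end{equation}

Let $r$ be near. By (\ref{sites}), every current between a light site of $r$ and another light site is $O(J\sqrt\delta)$. Hence (\ref{current}) gives
\begin{equation}
r'=g_r(B)+O(\sqrt\delta\,\eta)+O(h^2),\qquad g_r=r+h\lambda I_{ml}+h\sum_{b\in\mathcal B}\lambda_bI_b ,
\label{rprime}
\end{equation}
with bounded integers $\lambda_b$. The frequency $x$ is at distance at least $\gamma$ from the other frequencies $0$, $-x$ and $\pm x_b$ of $g_r$. By (\ref{isolated}), $\|g_r\|\ge hJ=\eta$.

We draw $B$ from the law of Lemma 1, taking the currents in (\ref{means}) as the $f_i$ and the $g_r$ for near $r$ as the $g_i$. For small $\delta$ and $\eta$, every near detuning then satisfies
\begin{equation}
|r'|\ge\tfrac12c_Q\eta,\qquad |r'-r|\le C\eta,\qquad \mathrm{sgn}(\lambda)\,\mathbb{E}(r'-r)\ge\eta/2 ,
\label{near}
\end{equation}
where the middle bound uses (\ref{sites}). If $r$ is not near, (\ref{sites}) gives $|r'-r|\le C(h/J)|r|\le|r|/2$, and so $|r'|\ge\kappa J^2/2\ge\eta$. The lower bound on $\gamma$ is thus reproduced with a fixed constant. Finally, (\ref{current}) and (\ref{means}) give
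\begin{equation}
|y'-y|+|J'^2-J^2|\le C\eta,\qquad \mathbb{E}(y'-y)=\frac{\eta}{n_l+n_m}+O(h^2)\ge\eta/2 .
\label{ystep}
\end{equation}

\emph{(iii) Many steps.} We repeat the step until $y\ge1-\rho^2$. Consider the increments of $y$, and of each $r$ at the steps where it is near, minus their conditional means. These are martingale differences bounded by $C\eta$. We abort as soon as the sum of one such sequence over some $u$ consecutive steps exceeds $\eta\Lambda\sqrt u$ in modulus. By Azuma's inequality \cite{Az}, the probability that this happens within $5/\eta$ steps is at most $C\eta^{-2}e^{-c\Lambda^2}\le\eta$.

Since $\Lambda\sqrt u\le u/4+\Lambda^2$, before an abort we have
\begin{equation}
Y_{k'}-Y_k\ge\tfrac14\eta\,(k'-k)-\eta\Lambda^2\qquad(k<k').
\label{drift}
\end{equation}
This holds for $Y=y$ on any range of steps. It also holds for $Y=\mathrm{sgn}(\lambda)\,r$ on any \emph{run}, by which we mean a maximal range of steps at which $r$ is near.

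Now $y_0\ge c\rho^2\gg\eta\Lambda^2$, so (\ref{drift}) keeps $y\ge y_0/2$. Together with $1-y>\rho^2$, this maintains $J\ge c\rho$, and (ii) applies at every step. It also follows that the number $K$ of steps is less than $5/\eta$. Apply (\ref{drift}) to $y$ from the first step forward and from the last step backward. Since $J^2\ge c\min(y,1-y)$, we obtain
\[
J_k^2\ge c\big(\rho^2+\eta\min(k,K-k)\big)\qquad(0\le k<K).
\]
Summation gives
\begin{equation}
\sum_k\eta/J_k\le C,\qquad \sum_k\eta/J_k^2\le C\Lambda ,
\label{sums}
\end{equation}
which are the first two bounds in (\ref{move}).

\emph{(iv) Cost.} As $B\le C/\gamma$, it suffices to bound $\sum_k1/|r_k|$ for each detuning. By (\ref{sums}), the steps with $|r|>\kappa J^2/2$ contribute at most $C\Lambda/\eta$. Each remaining step lies in a run.

By (\ref{drift}), a run contains at most $C(t/\eta+\Lambda^2)$ steps with $|r|\le t$. Summing over dyadic values $t\ge c\eta$ shows that one run contributes at most $C\Lambda^2/\eta$.

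It remains to count the runs that contain a step with $|r|\le\kappa J^2/2$. In each of them, except possibly the last, the ratio $|r|/(\kappa J^2)$ rises from at most $1/2$ to more than $1$. By (\ref{near}) and (\ref{ystep}), it changes by at most $C\eta/J_k^2$ per step. Each such run therefore uses up a fixed positive part of the second sum in (\ref{sums}), and there are at most $C\Lambda$ of them. This proves the last bound in (\ref{move}). $\square$

\medskip
After seeding and transfer, we declare $m$ heavy with the weight of $l$, and we declare $l$ light.

The losses are now easy to count. In every step, $M_s$ changes by a term of size $O(h)$ with conditional mean zero, plus $O(h^2)$. Adding $n_m$ to $M_l$ at the start of a transfer only increases it. Discarding $n_l$ at the end removes at most $\rho^2$. One move thus changes each $M_s$ by at least
\begin{equation}
(\mbox{a martingale increment of variance at most }C\eta\Lambda^3)-C\eta\Lambda^3 ,
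\label{loss}
\end{equation}
and the same bound holds at its intermediate steps. The move takes time at most $C$ and integrated interaction at most $C\Lambda^3/\eta$.

\subsection*{Results for all times}

\emph{The convoy.} We use $2d+2$ heavy sites with weights proportional to $1,\pi,\dots,\pi^{2d+1}$. One stays at the origin. The others form a cross, consisting of a center $z$ and its neighbors $z\pm e_i$. Initially $z=2e_1$. We shift the cross by $e_1$ through $2d+1$ admissible moves:
\begin{enumerate}
\item Move $z+e_1$ to $z+2e_1$. The competitors are $z+e_1\pm e_i$ with $i\ge2$. Each is adjacent to the heavy site $z\pm e_i$, while the target is not.
\item Move $z$ to $z+e_1$. There is no competitor.
\item Move $z-e_1$ to $z$, and then each $z\pm e_i$ with $i\ge2$ to $z\pm e_i+e_1$. In each case the heavy site $z+e_1$ is adjacent to the target and to no competitor.
\end{enumerate}
Between journeys the convoy rests under a constant interaction.

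\medskip\noindent
\textbf{Lemma 4 (rest).} \emph{Let $R\ge1$, and let $\delta$ be small enough depending on $R$. For constant $\beta\ge1$, and as long as (\ref{loaded}) holds,}
\[
|n_s(t)-n_s(0)|\le C_R\big(\beta^{-1}+t\beta^{-R}\big)\qquad(s\in S).
\]

\noindent
\emph{Proof.} The Hamiltonian is $\beta(D+V/\beta)$, with $D=\frac12\sum n_p^2$ and $V=\langle\psi,H\psi\rangle$. Consider terms $F(n)\prod_p\psi_p^{u_p}\bar\psi_p^{v_p}$ that involve finitely many sites, with $F$ smooth on the region (\ref{loaded}). The Poisson bracket with $D$ multiplies such a term by the divisor $\pm i\sum_p(u_p-v_p)n_p$. Call the term active if $u_s\ne v_s$ for some heavy $s$. Inactive terms commute with every $n_s$, $s\in S$. For active terms with $\sum_p|u_p-v_p|\le2R$, rational independence of the weights bounds the divisor away from zero once $\delta$ is small.

We construct $G=\sum_{j=1}^R\beta^{-j}G_j$ so that the formal series $e^{\{G,\cdot\}}(D+V/\beta)$ has only inactive terms up to order $\beta^{-R}$. Its coefficient of order $j$ is $\{G_j,D\}+F_j$. Here $F_1=V$, and $F_j$ is made of brackets of $G_1,\dots,G_{j-1}$ with $D$ and $V$. By induction, $F_j$ has a bounded number of active terms. Each has $\sum_p|u_p-v_p|\le2j$, because brackets add the vectors $u-v$. Dividing these terms by their divisors, with the sign that cancels them, defines $G_j$.

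Let $A_s$ be the series $e^{-\{G,\cdot\}}n_s$ truncated after order $\beta^{-R}$. It is a finite sum of such terms, with bounds independent of the position of the convoy. By construction, $A_s=n_s+O(\beta^{-1})$ and $\{D+V/\beta,A_s\}=O(\beta^{-R-1})$. Hence $|\dot A_s|\le C_R\beta^{-R}$. $\square$

\medskip\noindent
\textbf{Lemma 5 (preparation).} \emph{For almost every potential, a finite protocol with $\beta\ge0$ takes the single-site state to the convoy, with $n_s\ge w_s-\delta/4$ for all $s\in S$.}

\medskip\noindent
\emph{Proof.} Call a state generic if its densities are positive and pairwise distinct. We first show that, almost surely, the linear evolution of the initial state is generic at all but countably many times. By analyticity in $t$, it suffices to show that none of the functions $n_p$ and $n_p-n_q$, $p\ne q$, vanishes identically.

Let $p$ have lattice distance $k$ from the origin, and let $N_p$ be the number of shortest paths to it. Then $n_p=(N_p/k!)^2t^{2k}(1+O(t))$. This settles positivity, and also all pairs at different distances. For $k\ge1$, the coefficient of $t^{2k+2}$ in $n_p$ is a quadratic polynomial in $\epsilon_p$, with leading coefficient
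\[
\Big(\frac{N_p}{k!}\Big)^2\Big[\frac1{(k+1)^2}-\frac2{(k+1)(k+2)}\Big]\ne0 .
\]
If $q\ne p$ has the same distance $k$, its coefficient of $t^{2k+2}$ does not contain $\epsilon_p$. The reason is that $\epsilon_p$ first appears in $(H^j)_{q0}$ for $j\ge k+3$. The two coefficients therefore differ almost surely.

We start with a short linear evolution to a generic state, with one heavy site of weight one. The sites of the convoy are connected. Choose a spanning tree on them rooted at $0$, and pass to each child the total weight of its subtree. The intermediate weights are sums over disjoint sets of final weights, so they are rationally independent.

Each passage is a transfer as in Lemma 3, stopped when $y$ first reaches the required fraction. It needs no seeding, since a generic state meets the hypotheses of Lemma 3 for all small $\eta$. By (\ref{loss}) and Kolmogorov's maximal inequality, some outcome has arbitrarily small losses when $\eta$ is small enough.

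To make the resulting state generic again, multiply all durations in this transfer by a common factor. The final densities are real-analytic in that factor, and the state is generic when the factor is zero. It is therefore generic for factors arbitrarily close to one. This completes the induction along the tree. $\square$

\medskip\noindent
\emph{Proof of the theorem.} Choose $0<\varepsilon\le1/5$ with $\varepsilon<\nu$ and $\alpha+\varepsilon<1+\nu$. Choose an integer $R\ge1+1/\varepsilon$, and then $\delta$ small enough for Lemmas 2--4. Constants may now also depend on $\varepsilon$ and $R$.

After the preparation we run epochs of lengths $T=2^j$, for $j\ge j_0$. In the epoch of length $T$ we shift the cross $Z=\lfloor c_0T^{\alpha/2}\rfloor$ times, using
\[
\eta=T^{-\alpha/2-\varepsilon}.
\]
As $\alpha\le2$, this takes less time than $T$ if $c_0$ is small. For the remainder of the epoch the convoy rests with $\beta=T^{\varepsilon}$. We stop at the first abort or the first violation of (\ref{loaded}).

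Consider the abort probabilities, the martingale variances and deterministic losses in (\ref{loss}), and the losses in Lemma 4. In one epoch each of these totals at most
\[
CZ\eta\Lambda^3+C\big(T^{-\varepsilon}+T^{1-R\varepsilon}\big)\le CT^{-\varepsilon}\ln^3T .
\]
The sum $\Sigma$ of these bounds over all epochs tends to zero as $j_0\to\infty$. By Kolmogorov's inequality, the probability that one of the martingales ever exceeds $\delta/4$ in modulus is at most $C\Sigma/\delta^2$.

Take $j_0$ large. Then with positive probability there is no abort, the martingales stay within $\delta/4$, and the deterministic losses total less than $\delta/4$. On this event $M_s\ge w_s-3\delta/4$ throughout, so the procedure never stops. We fix one such outcome. It defines a piecewise constant $\beta\ge0$.

The integrated interaction in one epoch is at most
\[
CZ\Lambda^3/\eta+T^{1+\varepsilon}\le CT^{\alpha+\varepsilon}\ln^3T+T^{1+\varepsilon}=o(T^{1+\nu}) .
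\]
A large time $\tau$ lies in an epoch whose length is comparable to $\tau$. Summing over the epochs up to that one gives the first part of (\ref{new}).

The preceding epoch alone has moved the cross by at least $c\tau^{\alpha/2}$. Only one heavy site moves at a time, so some site $s$ of the cross has $n_s\ge c$, and also $n_0\ge c$. Hence $m_2\ge n_0n_s|s|^2\ge c\tau^{\alpha}$. $\square$

\medskip
The randomness of the potential enters only in Lemma 5. If the cloud starts as a convoy, the theorem holds for every bounded potential, including quasiperiodic ones.

The proof also controls how the interaction is distributed in time. Every move lasts at least a fixed time, since it transfers a fixed amount of norm at a bounded rate. In the ballistic case this gives the local bound $\int_\tau^{\tau+1}\beta=o(\tau^{\nu})$. For $\nu\le1$ the interaction is concentrated in the journeys, and only the cumulative bound in (\ref{new}) is claimed. In all cases the pulse heights $B(1+B)/h^3$ are at most $C\eta^{-5}\le C\tau^6$ at large times.

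\subsection*{Conclusion}

Normal diffusion is not the limit of what a time-dependent interaction can achieve in a disordered lattice. With less repulsive interaction than a ramp $\tau^{\nu}$ consumes, the second moment of the DNLS can be made to grow with any exponent below $\min(1+\nu,2)$, and ballistically when $\nu>1$. The result is rigorous, holds for all large times, and applies in every dimension and at every disorder strength.

The mechanism differs from chaotic spreading. The pulses must be computed from the potential or chosen by feedback. The cloud separates into self-trapped fragments, so its participation number stays bounded. We have therefore not proved the laws (\ref{old}) for smooth ramps. We also do not know whether the exponent $1+\nu$ is optimal for $\nu<1$. Any move with a better ratio of loss to cost would raise it, and would lower the threshold for ballistic growth.

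\end{document}
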